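\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\con}{\Lambda^{\rm con}(\Gamma)}
\newcommand{\sm}{\smallsetminus}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[The dichotomy without a Gromov product]{The Hopf--Tsuji--Sullivan dichotomy without a Gromov product}
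\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blayac, Canary, Zhu and Zimmer proved the Hopf--Tsuji--Sullivan dichotomy for a convergence group with two coarse-cocycles linked by a Gromov product. We prove it for a single expanding coarse-cocycle, and more generally for every quasi-invariant measure of bounded distortion. The dichotomy persists when the second boundary measure is an arbitrary ergodic quasi-invariant measure, and after taking the product with an arbitrary ergodic nonsingular action. Answering a question of the same authors, we construct a continuous expanding cocycle which admits no Gromov product. We also show that the dichotomy can fail if the distortion is allowed to grow, however slowly.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Kleinian group acts on pairs of boundary points, equipped with the square of a conformal measure, either ergodically or dissipatively, and the Poincar\'e series decides which \cite{Sul79,AS84}. This is the Hopf--Tsuji--Sullivan dichotomy. It has been extended to ${\rm CAT}(-1)$ spaces \cite{Rob03}, Gibbs measures \cite{PPS}, Gromov hyperbolic spaces \cite{BF,CDST} and transverse subgroups of Lie groups \cite{CZZ}. Blayac--Canary--Zhu--Zimmer \cite[Th.\,1.8]{BCZZ} proved a version for arbitrary convergence groups. Its input is a Gromov--Patterson--Sullivan (GPS) system, that is, two coarse-cocycles and a Gromov product relating them.

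In this paper we show that neither the second cocycle nor the Gromov product needs to be assumed. A single measure of bounded distortion produces a dual measure and an invariant measure on the space of pairs, and the dichotomy holds for these. The proof uses no flow and no ergodic theorem, so it also applies when no invariant measure is available. Two examples complete the picture. The first shows that our setting is strictly larger than that of GPS systems, and the second shows that the bound on the distortion cannot be relaxed.

\subsection{Main results}
Throughout, $M$ is a compact metrizable space and $\Gamma\subset\mathsf{Homeo}(M)$ is a non-elementary convergence group. We write $\con$ for the conical limit set and $M^{(2)}$ for the space of pairs of distinct points. We fix a metric $\dist$ on the natural compactification $\Mb=\Gamma\sqcup M$ (see Section~\ref{sec:background}), with open balls $B_\epsilon(z)$. Following \cite{BCZZ}, the \emph{shadows} of $\gamma\in\Gamma$ are the sets
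$$
\Sc_\epsilon(\gamma):=\gamma\big(M\sm B_\epsilon(\gamma^{-1})\big).
$$
For a quasi-invariant measure $\mu$ we put $D_\mu(\gamma,\cdot):=d\gamma^{-1}_*\mu/d\mu$, so that $\mu(\gamma E)=\int_E D_\mu(\gamma,y)\,d\mu(y)$.

\begin{definition}\label{defn:bd}
A quasi-invariant Borel probability measure $\mu$ on $M$ has \emph{bounded distortion}, with \emph{weight} $w\colon\Gamma\to(0,\infty)$, if for each $\epsilon>0$ there is $C\geq1$ such that
$$
C^{-1}w(\gamma)\leq D_\mu(\gamma,y)\leq Cw(\gamma)
$$
for all $\gamma\in\Gamma$ and $\mu$-almost all $y\in M\sm B_\epsilon(\gamma^{-1})$. A measure $\bar\mu$ is \emph{dual} to $\mu$ if it has bounded distortion with weight $\bar w(\gamma):=w(\gamma^{-1})$.
\end{definition}

To compare this with \cite{BCZZ}, we recall their terminology. A \emph{coarse-cocycle} is a function $\sigma\colon\Gamma\times M\to\Rb$ for which there is $\kappa\geq 0$ with
$$
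\abs{\sigma(\alpha\beta,x)-\sigma(\alpha,\beta x)-\sigma(\beta,x)}\leq\kappa
\quad\text{and}\quad
\limsup_{y\to x}\abs{\sigma(\alpha,y)-\sigma(\alpha,x)}\leq\kappa
$$
for all $\alpha,\beta,x$. It is \emph{proper} if $\sigma(\gamma_n,\gamma_n^+)\to+\infty$ for all distinct loxodromic elements $\gamma_n$ whose pairs of fixed points $(\gamma_n^-,\gamma_n^+)$ stay in a compact subset of $M^{(2)}$. It is \emph{expanding}, with \emph{magnitude} $\norm{\cdot}_\sigma$, if it is proper and for each $\epsilon>0$ the quantity $\abs{\sigma(\gamma,x)-\norm{\gamma}_\sigma}$ is bounded on $\{(\gamma,x):\dist(x,\gamma^{-1})>\epsilon\}$. A quasi-invariant probability measure $\mu$ is a \emph{coarse $\sigma$-Patterson--Sullivan measure of dimension $\delta$} if $\log D_\mu(\gamma,\cdot)+\delta\sigma(\gamma,\cdot)$ is essentially bounded, uniformly in $\gamma$. Finally, a \emph{coarse GPS system} consists of proper coarse-cocycles $\sigma,\bar\sigma$ and a locally bounded function $G\colon M^{(2)}\to\Rb$ with
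\begin{equation}\label{eqn:GPS}
\sup_{\gamma\in\Gamma,\ x\neq y}\abs{\bar\sigma(\gamma,x)+\sigma(\gamma,y)-G(\gamma x,\gamma y)+G(x,y)}<+\infty .
\end{equation}

Thus every coarse Patterson--Sullivan measure of an expanding coarse-cocycle has bounded distortion, with weight $w(\gamma)=e^{-\delta\norm{\gamma}_\sigma}$, and $\sum w(\gamma)$ is the Poincar\'e series at $\delta$.

We say that a measure on $M^{(2)}$ \emph{lies over $\mu$} if it vanishes on $M\times N$ whenever $\mu(N)=0$. An action is \emph{metrically ergodic} if every equivariant measurable map to a separable metric space with an isometric $\Gamma$-action is essentially constant. This implies ergodicity.

\begin{theorem}[see Section~\ref{sec:main proof}]\label{thm:main}
Suppose $\mu$ has bounded distortion with weight $w$. Then $\mu$ has a dual measure, and for every dual measure $\bar\mu$ there is a locally bounded Borel function $G$ on $M^{(2)}$ such that
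$$
\nu:=e^{G}\,\bar\mu\otimes\mu
$$
is $\Gamma$-invariant. Moreover:
\begin{enumerate}
\item If $\sum_{\gamma\in\Gamma}w(\gamma)=+\infty$, then:
\begin{enumerate}
\item $\con$ has full measure for $\mu$ and for $\bar\mu$.
\item The action on $(M^{(2)},\nu)$ is conservative and metrically ergodic.
\item Every $\Gamma$-invariant locally finite measure on $M^{(2)}$ lying over $\mu$ is a multiple of $\nu$.
\end{enumerate}
\item If $\sum_{\gamma\in\Gamma}w(\gamma)<+\infty$, then:
\begin{enumerate}
\item $\con$ is null for $\mu$ and for $\bar\mu$.
\item The action on $(M^{(2)},\nu)$ is dissipative and not ergodic.
\item Every quasi-invariant sigma-finite measure on $M^{(2)}$ lying over $\mu$ is dissipative.
\end{enumerate}
\end{enumerate}
\end{theorem}

In a coarse GPS system both cocycles are expanding and $\norm{\gamma}_{\bar\sigma}-\norm{\gamma^{-1}}_\sigma$ is bounded \cite[Prop.\,3.4]{BCZZ}. So their Patterson--Sullivan measures of a given dimension are dual, and parts (a) and (b) contain \cite[Th.\,1.8]{BCZZ}. (The assertions there about the critical exponent correspond to Corollary~\ref{cor:covering}(2) below.)

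Next we let the measure on the first factor be unrelated to $\mu$.

\begin{theorem}[see Section~\ref{sec:pairs proof}]\label{thm:pairs}
Suppose $\mu$ has bounded distortion with weight $w$, and $\lambda$ is a quasi-invariant probability measure on $M$ which is ergodic or has bounded distortion. Then the action on $(M^{(2)},\lambda\otimes\mu)$ is either conservative and ergodic, or dissipative and not ergodic.
\begin{enumerate}
\item If $\lambda$ is ergodic, the first case occurs if and only if for $\lambda$-almost every $x$ there is $\epsilon>0$ with
$$
\sum_{\gamma\,:\,x\in\Sc_\epsilon(\gamma)}w(\gamma^{-1})\frac{d\gamma_*\lambda}{d\lambda}(x)=+\infty .
$$
\item If $\lambda$ has bounded distortion with weight $v$, the first case occurs if and only if
$$
\sum_{\gamma\in\Gamma}\sqrt{w(\gamma^{-1})v(\gamma)}=+\infty .
$$
This holds if and only if $\sum w(\gamma)=+\infty$ and $\lambda$ is dual to $\mu$.
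\end{enumerate}
\end{theorem}

The dichotomy also holds with coefficients in another action.

\begin{theorem}[see Section~\ref{sec:coefficients proof}]\label{thm:coefficients}
Let $w$ and $\nu$ be as in Theorem~\ref{thm:main}, and let $(X,m)$ be any ergodic nonsingular $\Gamma$-space. Then the action on $(X\times M^{(2)},m\otimes\nu)$ is either conservative and ergodic, or dissipative and not ergodic.

If $m$ is $\Gamma$-invariant, possibly infinite, and $f\in L^1(X,m)$ is positive, then
$$
\sum_{\gamma\in\Gamma}w(\gamma)f(\gamma^{-1}p)
$$
is infinite for almost every $p$ in the first case, and finite for almost every $p$ in the second.
\end{theorem}

For instance, $X$ may be a coset space of $\Gamma$, a probability measure preserving action, or a Lie group into which $\Gamma$ maps with dense image.

\subsection{Two examples}
In \cite[\S1.3]{BCZZ} the authors raise the question of whether all expanding coarse-cocycles belong to coarse GPS systems. They show that this is so for cocompact actions on proper hyperbolic spaces, and on the limit set for coarsely symmetric cocycles. Theorem~\ref{thm:main} gives a positive answer almost everywhere, with the measurable cocycle $-\delta^{-1}\log D_{\bar\mu}$ in place of $\bar\sigma$. The question as posed has a negative answer.

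\begin{theorem}[see Section~\ref{sec:no GPS}]\label{thm:no GPS}
There exist a finitely generated, geometrically finite convergence group $\Gamma\subset\mathsf{Homeo}(M)$ with limit set $M$ and a continuous expanding cocycle $\sigma$ which belongs to no coarse GPS system. The Poincar\'e series of $\sigma$ has a finite critical exponent, at which it diverges.
\end{theorem}

This cocycle has a Patterson--Sullivan measure of the critical dimension by \cite[Th.\,4.1]{BCZZ}, and Theorem~\ref{thm:main}(1) applies to it.

One might hope to remove the expanding hypothesis as well. However, bounded distortion is necessary for the existence of a locally bounded $G$ (Proposition~\ref{prop:converse}), and the dichotomy itself can fail under any unbounded allowance for the distortion.

\begin{theorem}[see Section~\ref{sec:sharp}]\label{thm:sharp}
Let $\phi\colon[0,\infty)\to[0,\infty)$ be any function tending to $+\infty$. There exist a geometrically finite convergence group $\Gamma\subset\mathsf{Homeo}(M)$, a proper continuous cocycle $\sigma$, a proper symmetric function $h\colon\Gamma\to[0,\infty)$ and an ergodic probability measure $\mu$ with $D_\mu=e^{-\sigma}$ such that:
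\begin{enumerate}
\item For each $\epsilon>0$ there is $C>0$ with $\abs{\sigma(\gamma,x)-h(\gamma)}\leq C+\phi(h(\gamma))$ whenever $\dist(x,\gamma^{-1})>\epsilon$.
\item $\sum_{\gamma\in\Gamma}e^{-h(\gamma)}<+\infty$, but $\mu(\con)=1$.
\item The action on $(M^{(2)},\mu\otimes\mu)$ is neither conservative nor dissipative.
\end{enumerate}
\end{theorem}

In particular, Theorem~\ref{thm:pairs} does not extend to two arbitrary ergodic measures.

\subsection{Outline of the paper}
The first part develops Patterson--Sullivan theory for measures of bounded distortion. A dual measure does not come with a coarsely continuous cocycle, so the results of \cite{BCZZ} on measures cannot be quoted for it, and we prove what we need in Sections~\ref{sec:shadows} and~\ref{sec:conical}. Section~\ref{sec:dual} determines which functions are weights. The answer is invariant under $\gamma\mapsto\gamma^{-1}$, which gives the dual measure.

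The second part proves the dichotomies. In Section~\ref{sec:recurrence} we show that a conservative orbit returns to a given set along sequences converging to each of its two endpoints. Along such a sequence, Lebesgue differentiation forces the oscillation of an invariant function in one coordinate to tend to zero. Recurrence then shows that the oscillation was zero to begin with (Section~\ref{sec:hopf}). The third part constructs the two examples on boundaries of free products.

\subsection{Other approaches and related results}
Dual cocycles and Gromov products were constructed by Ledrappier \cite{Led} for H\"older cocycles of closed negatively curved manifolds. Cantrell--Tanaka \cite{CT} proved double ergodicity for hyperbolic groups in the presence of a Gromov product. Kaimanovich \cite{Kai94} studied the Hopf dichotomy on hyperbolic spaces for invariant measures in a product class, the invariant measure being part of the data.

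The Patterson--Sullivan systems of Kim--Zimmer \cite{KZ25} include expanding coarse-cocycles, and in that framework they study conical limit sets and rigidity for the action on a single copy of $M$. Dichotomies for actions that need not be convergence actions appear in \cite{Cou,KZ26}; they concern Busemann and Iwasawa cocycles and are not comparable with ours. We do not address the mixing, counting and finiteness results of \cite{BCZZb,Wen}, which use continuous GPS systems.

Several of our arguments have earlier models. The shadow, covering, density and rigidity arguments adapt those of \cite[\S\S5, 6, 8, 13, 14]{BCZZ}, which in part follow \cite{Sul79,Rob03}. The use of Lebesgue differentiation to prove metric ergodicity is due to Bader--Furman \cite{BF}. They treat metrics on hyperbolic groups, and in that setting they obtain Theorem~\ref{thm:coefficients} for probability measure preserving actions. Theorem~\ref{thm:hopf} is an analogue for convergence groups of the ergodicity of conservative $K$-automorphisms \cite{Par,ST}.

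\part{Measures of bounded distortion}

\section{Convergence groups and nonsingular actions}\label{sec:background}

In this section we fix notation and collect some elementary facts. We write $A\lesssim_\epsilon B$ if $A\leq CB$ for a constant $C$ depending only on $\epsilon$ and on the fixed data (the action, the metric, the measures and their weights). We write $A\asymp_\epsilon B$ if also $B\lesssim_\epsilon A$.

\subsection{Convergence groups}
A sequence of distinct elements of $\Gamma$ is called \emph{escaping}. That $\Gamma$ is a \emph{convergence group} means that each escaping sequence has a subsequence which converges to a constant $a\in M$, locally uniformly off some point $b\in M$. The points $a$ which arise form the \emph{limit set} $\Lambda(\Gamma)$, and \emph{non-elementary} means that there are at least three of them. In that case $\Lambda(\Gamma)$ is perfect and lies in every non-empty closed invariant subset of $M$ \cite[Th.\,2S]{Tuk}. In particular, a subgroup with a fixed point has at most two limit points.

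By \cite[Prop.\,2.3]{BCZZ}, the set $\Mb=\Gamma\sqcup M$ has a unique compact metrizable topology which extends that of $M$, in which $\Gamma$ is discrete, and for which $\Gamma$ acts on $\Mb$ as a convergence group. The points of $\Gamma$ are isolated, and $\Gamma$ accumulates exactly on $\Lambda(\Gamma)$. The metric $\dist$ is any metric inducing this topology.

\begin{lemma}\label{lem:contraction}
Given $\epsilon>0$, all but finitely many $\gamma\in\Gamma$ have the following property: every $z\in\Mb$ satisfies $\dist(z,\gamma^{-1})<\epsilon$ or $\dist(\gamma z,\gamma)<\epsilon$.
\end{lemma}

\begin{proof}
Otherwise both inequalities fail for an escaping sequence $\{\gamma_n\}$ and points $z_n$. After passing to a subsequence, the maps $\gamma_n$ converge to $a$ locally uniformly on $\Mb\sm\{b\}$. Then the maps $\gamma_n^{-1}$ converge to $b$ locally uniformly on $\Mb\sm\{a\}$. Since these maps are injective, $a$ and $b$ are not isolated. Evaluating at $\id$ gives $\gamma_n\to a$ and $\gamma_n^{-1}\to b$ in $\Mb$. Hence $z_n$ stays away from $b$ and $\gamma_nz_n\to a$, a contradiction.
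\end{proof}

In particular, for fixed $\epsilon$ the diameter of $\Sc_\epsilon(\gamma)\cup\{\gamma\}$ tends to $0$ as $\gamma\to\infty$. An escaping sequence $\{\gamma_n\}$ \emph{converges conically} to $y\in M$ if $y\in\bigcap_n\Sc_\epsilon(\gamma_n)$ for some $\epsilon>0$. By \cite[Lem.\,5.4]{BCZZ}, the points $y$ which arise form the usual conical limit set $\con$, an invariant Borel set. Let
$$
K_\epsilon:=\{(x,y)\in M^{(2)}:\dist(x,y)\geq\epsilon\}.
$$

\begin{lemma}\label{lem:returns}
Let $(x,y)\in M^{(2)}$ and let $\{\gamma_n\}$ be escaping.
\begin{enumerate}
\item If $\gamma_n\to y$, then $\dist(\gamma_n^{-1}x,\gamma_n^{-1})\to0$. If the convergence is conical, then the pairs $\gamma_n^{-1}(x,y)$ all lie in some $K_\epsilon$.
\item If $\gamma_n^{-1}(x,y)\in K_{2\epsilon}$ for all $n$, then $\{\gamma_n\}$ can accumulate only at $x$ and $y$. If moreover $\gamma_n\to y$, then $y\in\Sc_\epsilon(\gamma_n)$ for large $n$.
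\end{enumerate}
The same holds with $x$ and $y$ exchanged.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:contraction}, $\dist(\gamma_n^{-1}z,\gamma_n^{-1})\to0$ along any subsequence which stays away from $z$. Apply this with $z=x$ and $z=y$, and use the triangle inequality.
\end{proof}

\subsection{Nonsingular actions}
A \emph{nonsingular $\Gamma$-space} $(\Omega,m)$ is a standard Borel space with a Borel action of $\Gamma$ and a non-zero, sigma-finite, quasi-invariant measure. A Borel set $W$ is \emph{wandering} if $\{\gamma:\gamma z\in W\}$ is finite for every $z$. The \emph{dissipative part} is an invariant countable union of wandering sets which is maximal up to null sets. Its complement $\Omega_{\rm con}$ is the \emph{conservative part}, and every wandering subset of $\Omega_{\rm con}$ is null. The action is \emph{conservative} if $\Omega_{\rm con}$ is conull and \emph{dissipative} if it is null.

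\begin{lemma}\label{lem:nonsingular}\
\begin{enumerate}
\item If $f\in L^1(\Omega,m)$ is non-negative, then $\sum_\gamma f(\gamma z)D_m(\gamma,z)<+\infty$ for almost every $z\notin\Omega_{\rm con}$.
\item If $(X,m)$ is a nonsingular $\Gamma$-space and $\lambda,\mu$ are quasi-invariant probability measures on $M$, then $(X\times M^{(2)},m\otimes\lambda\otimes\mu)$ is not both dissipative and ergodic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The dissipative part is a countable union of sets $W$ for which $\sum_\gamma 1_{\gamma W}$ is bounded. The integral of the series over such a set is $\sum_\gamma\int_{\gamma W}f\,dm<+\infty$.

(2) Suppose it is both. Take a wandering set $W$ of positive measure and a Borel injection $\iota\colon W\to\Rb$. The invariant function $z\mapsto\min\iota(\Gamma z\cap W)$ is essentially constant, so a single orbit is conull. Hence $\lambda\otimes\mu|_{M^{(2)}}$ is carried by one orbit $\Gamma(x,y)$. Every $(x,y')$ with $y'\in\Gamma y\sm\{x\}$ is then an atom, so $\Gamma y\subset Hy\cup\{x\}$, where $H$ is the stabilizer of $x$. The orbit $Hy$ accumulates only on $\Lambda(H)$, which is finite. So the closure of $\Gamma y$ is countable. This is impossible, since it contains the perfect set $\Lambda(\Gamma)$.
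\end{proof}

\section{Shadows and weights}\label{sec:shadows}

In this section and the next, $\mu$ has bounded distortion with weight $w$. Fix an invariant conull Borel set $M_\mu$ on which $D_\mu$ satisfies the cocycle identity and the inequalities of Definition~\ref{defn:bd} at every point. Since $\gamma^{-1}$ is isolated, each function $\log D_\mu(\gamma,\cdot)$ is bounded on $M_\mu$. The cocycle identity gives
\begin{equation}\label{eqn:on shadow}
D_\mu(\gamma^{-1},y)\asymp_\epsilon w(\gamma)^{-1}\qquad\text{for }y\in\Sc_\epsilon(\gamma)\cap M_\mu .
\end{equation}

Fix distinct limit points $a_1,a_2,a_3$. Put $\epsilon_0:=\frac14\min_{i\neq j}\dist(a_i,a_j)$ and $U_i:=M\cap B_{\epsilon_0}(a_i)$. A ball of radius $\epsilon_0$ meets at most one $U_i$, and each $U_i$ has positive mass for every quasi-invariant probability measure. So the complement of any two balls of radius $\epsilon_0$ has $\mu$-measure at least $c_\mu:=\min_i\mu(U_i)>0$.

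Call $v\colon\Gamma\to(0,\infty)$ \emph{quasi-multiplicative} if for each $\epsilon>0$
$$
v(\alpha\beta)\asymp_\epsilon v(\alpha)v(\beta)\qquad\text{whenever }\dist(\alpha^{-1},\beta)\geq\epsilon .
$$
Points of $\Gamma$ are isolated, so this implies
\begin{equation}\label{eqn:fixed g}
v(g\gamma)\asymp_g v(\gamma)\asymp_g v(\gamma g)\qquad\text{for each fixed }g\in\Gamma .
\end{equation}

\begin{proposition}\label{prop:basic}\
\begin{enumerate}
\item $\mu(\gamma E)\asymp_\epsilon w(\gamma)\mu(E)$ for Borel sets $E\subset M\sm B_\epsilon(\gamma^{-1})$. In particular, $\mu(\Sc_\epsilon(\gamma))\asymp_\epsilon w(\gamma)$ if $\epsilon\leq\epsilon_0$.
\item $w(\gamma)\to0$ as $\gamma\to\infty$.
\item $w$ is quasi-multiplicative.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) follows from the definition and the choice of $\epsilon_0$.

(2) It is enough to treat an escaping sequence $\gamma_n\to a$. For each $n$, one of the sets $U_i$, say $V_n$, misses both $B_{\epsilon_0}(\gamma_n^{-1})$ and $\gamma_n^{-1}a$. Then $\gamma_nV_n\subset B_{r_n}(a)\sm\{a\}$ with $r_n\to0$. So $w(\gamma_n)\lesssim\mu(\gamma_nV_n)\to0$.

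(3) Suppose $\dist(\alpha^{-1},\beta)\geq\epsilon$. Choose $y\in M_\mu$ at distance at least $\epsilon_0$ from both $\beta^{-1}$ and $\beta^{-1}\alpha^{-1}$. Then
$$
w(\alpha\beta)\asymp D_\mu(\alpha\beta,y)=D_\mu(\alpha,\beta y)D_\mu(\beta,y)\asymp D_\mu(\alpha,\beta y)w(\beta).
$$
It remains to bound $\dist(\beta y,\alpha^{-1})$ from below in terms of $\epsilon$. For all but finitely many $\beta$, Lemma~\ref{lem:contraction} gives $\dist(\beta y,\beta)<\epsilon/2$, which suffices. For the other $\beta$, use $\dist(y,\beta^{-1}\alpha^{-1})\geq\epsilon_0$ and the uniform continuity of $\beta^{-1}$ on $\Mb$.
\end{proof}

\begin{lemma}\label{lem:nesting}
For each $\epsilon>0$ there is $\epsilon'\in(0,\epsilon]$ such that: if $w(\beta)\leq w(\alpha)$ and $\Sc_\epsilon(\alpha)$ meets $\Sc_\epsilon(\beta)$, then
$$
\Sc_\epsilon(\beta)\subset\Sc_{\epsilon'}(\alpha)\cap\alpha\Sc_{\epsilon'}(\alpha^{-1}\beta)
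\quad\text{and}\quad
w(\beta)\asymp_\epsilon w(\alpha)w(\alpha^{-1}\beta).
$$
\end{lemma}

\begin{proof}
Put $g=\alpha^{-1}\beta$ and $\eta=\epsilon/4$. First suppose that $g$, and hence $g^{-1}$, satisfies the conclusion of Lemma~\ref{lem:contraction} for $\eta$. Since $g\beta^{-1}=\alpha^{-1}$, either $\dist(\beta^{-1},g^{-1})<\eta$ or $\dist(\alpha^{-1},g)<\eta$.

In the first case
$$
\alpha^{-1}\Sc_\epsilon(\beta)=g\big(M\sm B_\epsilon(\beta^{-1})\big)\subset\Sc_\eta(g)\subset B_\eta(g).
$$
This set meets $M\sm B_\epsilon(\alpha^{-1})$, so $\dist(g,\alpha^{-1})\geq3\eta$. Thus $B_\eta(g)$ misses $B_\eta(\alpha^{-1})$, and $w(\beta)\asymp_\epsilon w(\alpha)w(g)$. These are the required conclusions, with $\epsilon'=\eta$. In the second case, the same argument with $\alpha$ and $\beta$ exchanged gives $w(\alpha)\asymp_\epsilon w(\beta)w(g^{-1})$. So $w(g^{-1})\gtrsim_\epsilon1$, which leaves finitely many possibilities for $g$.

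It remains to treat finitely many $g$. If $\epsilon'$ is small, then for these $g$ we have $\Sc_{\epsilon'}(g)=M$, and $g(M\sm B_\epsilon(z))\subset M\sm B_{\epsilon'}(gz)$ for all $z\in\Mb$. Taking $z=\beta^{-1}$ gives the inclusion, and \eqref{eqn:fixed g} gives the estimate.
\end{proof}

\begin{corollary}\label{cor:covering}\
\begin{enumerate}
\item Let $I\subset\Gamma$, and suppose each point of $E\subset M$ lies in $\Sc_\epsilon(\gamma)$ for infinitely many $\gamma\in I$. For every open $U\subset M$ there is $J\subset I$ such that the sets $\Sc_\epsilon(\gamma)$, $\gamma\in J$, are pairwise disjoint subsets of $U$, and the sets $\Sc_{\epsilon'}(\gamma)$, $\gamma\in J$, cover $E\cap U$.
\item $\sum_\gamma w(\gamma)^s<+\infty$ for all $s>1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The shadows $\Sc_\epsilon(\gamma)\subset U$ with $\gamma\in I$ cover $E\cap U$, since diameters of shadows tend to $0$. List them in order of non-increasing weight, and keep each one which is disjoint from those kept before. Now apply Lemma~\ref{lem:nesting}.

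(2) Let $\Gamma_n=\{\gamma:2^{-n-1}<w(\gamma)\leq2^{-n}\}$. If $\alpha,\beta\in\Gamma_n$ have intersecting $\epsilon_0$-shadows and $w(\beta)\leq w(\alpha)$, then $w(\alpha^{-1}\beta)\gtrsim1$. So $\alpha^{-1}\beta$ lies in a finite set independent of $n$. Hence the $\epsilon_0$-shadows of $\Gamma_n$ have uniformly bounded multiplicity, and $\sum_{\gamma\in\Gamma_n}w(\gamma)\lesssim1$. This gives $\sum_{\gamma\in\Gamma_n}w(\gamma)^s\lesssim 2^{-n(s-1)}$, and only finitely many $\gamma$ have $w(\gamma)>1$.
\end{proof}

\section{The measure of the conical limit set}\label{sec:conical}

In this section we prove the part of the dichotomy which involves a single copy of $M$.

\begin{proposition}\label{prop:conical}\
\begin{enumerate}
\item If $\sum w(\gamma)<+\infty$, then $\mu(\con)=0$.
\item If $\sum w(\gamma)=+\infty$, then $\mu(\con)=1$, and $\mu$ is ergodic and has no atoms. Moreover, if $E\subset M$ is Borel, then for almost every $y\in E$ we have $\mu(\gamma_n^{-1}E)\to1$ whenever $\gamma_n\to y$ conically.
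\end{enumerate}
\end{proposition}

The proof uses two lemmas.

\begin{lemma}\label{lem:density}
If $E\subset M$ is Borel, then almost every $y\in E$ has the following property: if $\gamma_n\to y$ conically and $r>0$, then
$$
\mu\Big(M\sm\big(\gamma_n^{-1}E\cup B_r(\gamma_n^{-1})\big)\Big)\to0 .
$$
\end{lemma}

\begin{proof}
For $\epsilon,t>0$, let $I=\{\gamma:\mu(\Sc_\epsilon(\gamma)\sm E)>tw(\gamma)\}$. Let $E_{\epsilon,t}$ be the set of points of $E$ lying in $\Sc_\epsilon(\gamma)$ for infinitely many $\gamma\in I$. For an open set $U\supset E$, Corollary~\ref{cor:covering}(1) gives
$$
\mu(E_{\epsilon,t})\lesssim_\epsilon\sum_{\gamma\in J}w(\gamma)\leq t^{-1}\mu(U\sm E).
$$
By outer regularity $E_{\epsilon,t}$ is null. Suppose $y\in E$ avoids these sets for all rational $\epsilon,t$, and $\gamma_n\to y$ conically. Then $\mu(\Sc_\epsilon(\gamma_n)\sm E)/w(\gamma_n)\to0$ for all small rational $\epsilon$. Take $\epsilon\leq r$ and apply Proposition~\ref{prop:basic}(1).
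\end{proof}

The second lemma imitates the last exit decomposition of a transient Markov chain. When $X$ is a point it gives the implication from divergence to recurrence; compare \cite{AS84,Tuk2} for Kleinian groups. The general case is needed for Theorem~\ref{thm:coefficients}.

\begin{lemma}\label{lem:last exit}
Let $\Gamma$ act by Borel maps on a standard Borel space $X$, and let $A\subset X$ be Borel. Call $q\in A$ \emph{transient} if for $\mu$-almost every $y$ there is no sequence $\gamma_n\to y$ conically with $\gamma_n^{-1}q\in A$ for all $n$. Then there are Borel sets $A_1,A_2,\ldots\subset A$ which cover the transient points and satisfy
$$
\sup_{p\in X}\sum_{\gamma\in\Gamma}w(\gamma)1_{A_N}(\gamma^{-1}p)<+\infty .
$$
\end{lemma}

\begin{proof}
Let $\epsilon=\epsilon_0$, and let $\epsilon'$ be as in Lemma~\ref{lem:nesting}. Define
\begin{align*}
Y_N(q)&:=\big\{y\in M:\#\{g\in\Gamma:y\in\Sc_{\epsilon'}(g),\ g^{-1}q\in A\}\leq N\big\},\\
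A_N&:=\big\{q\in A:\mu(Y_N(q))\geq1-c_\mu/2\big\}.
\end{align*}
Every transient point lies in some $A_N$. Fix $N$ and $p\in X$. For each $\gamma$ with $\gamma^{-1}p\in A_N$, let
$$
T_\gamma:=\gamma\big(Y_N(\gamma^{-1}p)\sm B_\epsilon(\gamma^{-1})\big)\subset\Sc_\epsilon(\gamma).
$$
By Proposition~\ref{prop:basic}(1), $\mu(T_\gamma)\gtrsim w(\gamma)$. So it suffices to show that no point $y$ lies in more than $N$ of these sets.

Among the elements with $y\in T_\gamma$, let $\alpha$ have the largest weight. If $y\in T_\beta$ and $g=\alpha^{-1}\beta$, then $\alpha^{-1}y\in\Sc_{\epsilon'}(g)$ by Lemma~\ref{lem:nesting}, and $g^{-1}\alpha^{-1}p=\beta^{-1}p\in A$. Since $\alpha^{-1}y\in Y_N(\alpha^{-1}p)$, there are at most $N$ such $g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conical}]
Part (1) follows from Proposition~\ref{prop:basic}(1) and the Borel--Cantelli lemma. Suppose $\sum w(\gamma)=+\infty$. Lemma~\ref{lem:last exit}, with $X=A$ a point, shows that $\mu(\con)>0$.

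Let $E\subset\con$ be an invariant set of positive measure. Apply Lemma~\ref{lem:density} at a typical point of $E$, and pass to a subsequence with $\gamma_n^{-1}\to b$. We get $\mu(M\sm(E\cup B_{2r}(b)))=0$ for all $r>0$. So the quasi-invariant measure $\mu|_{M\sm E}$ is carried by $\{b\}$, and it vanishes because $\Gamma$ fixes no point. Hence $\mu(\con)=1$ and $\mu$ is ergodic.

A conical point lies in shadows of arbitrarily small measure, so $\mu$ has no atoms. By compactness, $\sup_{z\in\Mb}\mu(B_r(z))\to0$ as $r\to0$. The last assertion now follows from Lemma~\ref{lem:density}.
\end{proof}

\section{Dual measures and Gromov products}\label{sec:dual}

In this section we construct $\bar\mu$ and $G$, and prove a rigidity statement for weights.

\subsection{Existence of dual measures}

\begin{theorem}\label{thm:weights}
A function $v\colon\Gamma\to(0,\infty)$ is the weight of a measure of bounded distortion on $M$ if and only if it is quasi-multiplicative and one of the following holds:
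\begin{enumerate}
\item $\sum v(\gamma)=+\infty$, and $\sum v(\gamma)^s<+\infty$ for all $s>1$.
\item $\sum v(\gamma)<+\infty$, and $M\neq\con$.
\end{enumerate}
In particular, every measure of bounded distortion has a dual.
\end{theorem}

Case (1) uses Patterson's construction \cite{Pat}. Case (2) parallels Sullivan's existence theorem for conformal measures above the critical exponent \cite{Sul87}.

\begin{proof}
The conditions are necessary by Proposition~\ref{prop:basic}, Corollary~\ref{cor:covering} and Proposition~\ref{prop:conical}. They are unchanged when $v(\gamma)$ is replaced by $v(\gamma^{-1})$, so the last assertion follows from the first.

For sufficiency, we will find a point $a\in\Mb$ and summable functions $v_n\colon\Gamma\to(0,\infty)$ with the following property. Given $\epsilon$ and $\gamma$, for all large $n$ we have
\begin{equation}\label{eqn:vn}
v_n(\gamma\beta)\asymp_\epsilon v(\gamma)v_n(\beta)\qquad\text{for all $\beta$ with }\dist(\beta a,\gamma^{-1})\geq\epsilon .
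\end{equation}
The threshold for $n$ may depend on $\gamma$, but the implied constant does not. In case (1), take $a=\id$ and $v_n=v^{1+1/n}$.

In case (2), take $a\in M\sm\con$. Then the set
$$
F_\epsilon:=\{\beta:\dist(\beta a,\beta)\geq\epsilon/2\}=\{\beta:a\in\Sc_{\epsilon/2}(\beta^{-1})\}
$$
is finite. If $\beta\notin F_\epsilon$ and $\dist(\beta a,\gamma^{-1})\geq\epsilon$, then $\dist(\beta,\gamma^{-1})\geq\epsilon/2$, so $v(\gamma\beta)\asymp_\epsilon v(\gamma)v(\beta)$. For $\beta\in F_\epsilon$ the same estimate holds for all $\gamma$, by \eqref{eqn:fixed g}. So we may take $v_n=v$.

Let $\theta_n$ be the probability measure on $\Mb$ proportional to $\sum_\beta v_n(\beta)\mathcal D_{\beta a}$, where $\mathcal D_z$ is the Dirac mass at $z$. Let $\theta$ be a weak-$*$ limit point of $\{\theta_n\}$. It is carried by $M$: in case (1) because $\sum_\beta v_n(\beta)\to+\infty$ and the points of $\Gamma$ are isolated, and in case (2) because $a\in M$.

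If $\varphi\geq0$ is continuous on $\Mb$ and vanishes on $B_\epsilon(\gamma^{-1})$, then \eqref{eqn:vn} gives
$$
\int\varphi\circ\gamma^{-1}\,d\theta_n\asymp_\epsilon v(\gamma)\int\varphi\,d\theta_n
$$
for large $n$. Hence $\gamma^{-1}_*\theta\asymp_\epsilon v(\gamma)\theta$ on the open set $\{z:\dist(z,\gamma^{-1})>\epsilon\}$. For fixed $\gamma$ and small $\epsilon$ this set contains $M$, so $\theta$ is quasi-invariant. It therefore has bounded distortion with weight $v$.
\end{proof}

\subsection{The Gromov product}
The next proof is a local version of the argument that bounded cocycles are coboundaries, which is used in \cite{BF} and \cite[\S9]{BCZZ}.

\begin{proposition}\label{prop:G}
If $\mu$ has bounded distortion and $\bar\mu$ is dual to $\mu$, then there is a locally bounded Borel function $G$ on $M^{(2)}$ such that $e^G\bar\mu\otimes\mu$ is $\Gamma$-invariant.
\end{proposition}

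\begin{proof}
We work on the invariant conull set $M^{(2)}\cap(M_{\bar\mu}\times M_\mu)$, and put $G=0$ elsewhere. For $z=(x,y)$, consider the cocycle $J(\gamma,z)=D_{\bar\mu}(\gamma,x)D_\mu(\gamma,y)$. We claim that
\begin{equation}\label{eqn:J}
J(\gamma,z)\asymp_\epsilon1\qquad\text{whenever }z,\gamma z\in K_\epsilon .
\end{equation}
Each function $\log J(\gamma,\cdot)$ is bounded, so we may assume that $\gamma$ satisfies the conclusion of Lemma~\ref{lem:contraction} for $\epsilon/2$. One of $x,y$ lies outside $B_{\epsilon/2}(\gamma^{-1})$, and by symmetry we may assume it is $y$. Then $\gamma y\in B_{\epsilon/2}(\gamma)$, so $\gamma x\notin B_{\epsilon/2}(\gamma)$. Hence
$$
J(\gamma,z)=\frac{D_\mu(\gamma,y)}{D_{\bar\mu}(\gamma^{-1},\gamma x)}\asymp_\epsilon\frac{w(\gamma)}{\bar w(\gamma^{-1})}=1 .
$$

Let $n(z)$ be the least $n\geq1$ such that $\Gamma z$ meets $K_{1/n}$, and set
$$
G(z):=\sup\{\log J(\gamma,z):\gamma z\in K_{1/n(z)}\}.
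$$
If $z\in K_{1/N}$ then $n(z)\leq N$, so \eqref{eqn:J} bounds $\abs{G(z)}$ in terms of $N$. Since $n$ is invariant, the cocycle identity gives $G(gz)=G(z)-\log J(g,z)$ for all $g\in\Gamma$. This says that $e^G\bar\mu\otimes\mu$ is invariant.
\end{proof}

\begin{proposition}\label{prop:converse}
Suppose $\lambda,\mu$ are quasi-invariant probability measures on $M$ and $e^G\lambda\otimes\mu$ is $\Gamma$-invariant on $M^{(2)}$ for a locally bounded Borel function $G$. Then $\mu$ has bounded distortion.
\end{proposition}

\begin{proof}
We argue as in \cite[Prop.\,3.4]{BCZZ}. For $\lambda$-almost every $x$ we have
$$
D_\mu(\gamma,y)=e^{G(x,y)-G(\gamma x,\gamma y)}D_\lambda(\gamma,x)^{-1}
$$
for all $\gamma$ and almost all $y\neq x$. Using two such points $x$, we see that each $\log D_\mu(\gamma,\cdot)$ is essentially bounded. For each $\gamma$, choose such a point $x_\gamma$ with $\dist(\gamma x_\gamma,\gamma)\geq\epsilon_0$. Let $\epsilon\leq\epsilon_0$ and $\dist(y,\gamma^{-1})\geq\epsilon$. Unless $\gamma$ lies in a finite set depending on $\epsilon$, Lemma~\ref{lem:contraction} shows that $(x_\gamma,y)$ and $\gamma(x_\gamma,y)$ lie in $K_{\epsilon/2}$. So $w(\gamma)=D_\lambda(\gamma,x_\gamma)^{-1}$ is a weight for $\mu$.
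\end{proof}

\subsection{Rigidity of weights}
The following shows in particular that, in the divergent case, the dual measure is unique up to bounded density.

\begin{proposition}\label{prop:rigidity}
Suppose $\mu_1,\mu_2$ have bounded distortion with weights $w_1,w_2$. If $\sum\sqrt{w_1(\gamma)w_2(\gamma)}=+\infty$, then $\mu_1\asymp\mu_2$ and $w_1\asymp w_2$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:covering}(2), the Cauchy--Schwarz inequality and Theorem~\ref{thm:weights}, there is a measure $\theta$ with weight $\sqrt{w_1w_2}$. It is carried by $\con$. For $\epsilon\leq\epsilon_0$, let $\Lambda_\epsilon$ be the set of points lying in $\Sc_\epsilon(\gamma)$ for infinitely many $\gamma$. For open $U$, Corollary~\ref{cor:covering}(1) gives
$$
\theta(\Lambda_\epsilon\cap U)\lesssim_\epsilon\sum_{\gamma\in J}\sqrt{\mu_1(\Sc_\epsilon(\gamma))\,\mu_2(\Sc_\epsilon(\gamma))}\leq\sqrt{\mu_1(U)\mu_2(U)} .
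$$
So $\theta\ll\mu_i$ for $i=1,2$. Then $\mu_i(\con)>0$, so Proposition~\ref{prop:conical}(2) applies to $\mu_i$. By ergodicity, $\mu_1$ and $\mu_2$ are both equivalent to $\theta$. The density $f=d\mu_1/d\mu_2$ satisfies
\begin{equation}\label{eqn:density}
f(z)=f(\gamma z)\,D_{\mu_2}(\gamma,z)/D_{\mu_1}(\gamma,z)\qquad\text{almost everywhere.}
\end{equation}

Choose a set $E$ of positive measure on which $\log f$ is bounded. By Proposition~\ref{prop:conical}(2) there is an escaping sequence with $\mu_2(\gamma_n^{-1}E)\to1$. After passing to a subsequence, $\gamma_n^{-1}\to b$, and almost every $z$ lies in $\gamma_n^{-1}E$ for all large $n$. So for almost all $z,z'\notin B_r(b)$ and large $n$,
$$
f(z)\asymp_r w_2(\gamma_n)/w_1(\gamma_n)\asymp_r f(z').
$$
Thus $\log f$ is essentially bounded off each neighborhood of $b$. By \eqref{eqn:density}, the same holds with $gb$ in place of $b$ for any $g\in\Gamma$. Choosing $gb\neq b$ shows that $\log f$ is essentially bounded. Then $w_1\asymp w_2$ by Proposition~\ref{prop:basic}(1).
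\end{proof}

\part{Dynamics on the space of pairs}

\section{Recurrence in both directions}\label{sec:recurrence}

Throughout this part, $\mu$ has bounded distortion with weight $w$. In this section we use $D_\mu$ as a time parameter to show that conservative orbits return both in the future and in the past.

\begin{proposition}\label{prop:recurrence}
Let $(\Omega,m)$ be a nonsingular $\Gamma$-space with an equivariant Borel map $z\mapsto(z^-,z^+)\in M^{(2)}$. Suppose $m(\{z:z^+\in N\})=0$ whenever $\mu(N)=0$. If $B\subset\Omega_{\rm con}$ is Borel, then for almost every $z\in B$ and each sign there is a sequence $\gamma_n\to z^\pm$ conically with $\gamma_n^{-1}z\in B$ for all $n$.

In particular, if $\sum w(\gamma)<+\infty$, then $(\Omega,m)$ is dissipative.
\end{proposition}

\begin{proof}
We may assume that $z^+\in M_\mu$ for all $z\in\Omega$. Writing $B$ as a countable union, we may also assume that $(z^-,z^+)\in K_{2\epsilon}$ for all $z\in B$. For $z\in\Omega$, let
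$$
R(z):=\{\gamma:\gamma^{-1}z\in B\}\quad\text{and}\quad t_z(\gamma):=D_\mu(\gamma^{-1},z^+).
$$
By Lemma~\ref{lem:returns}, $R(z)$ can accumulate only at $z^-$ and $z^+$, and only conically. If $\gamma\to z^-$ in $R(z)$, then $t_z(\gamma)$ is comparable to $w(\gamma^{-1})$, so $t_z(\gamma)\to0$. If $\gamma\to z^+$ in $R(z)$, then $t_z(\gamma)\to+\infty$ by \eqref{eqn:on shadow}.

Let $\Omega'$ be the invariant Borel set of points $z$ for which $R(z)$ is non-empty and does not accumulate at $z^+$. For $z\in\Omega'$, the function $t_z|_{R(z)}$ attains its maximum on a non-empty finite set $R_0(z)$. Since $R(gz)=gR(z)$ and $t_{gz}(g\gamma)=t_z(\gamma)D_\mu(g^{-1},gz^+)$, we have $R_0(gz)=gR_0(z)$. Let
$$
W:=\{z\in\Omega':\id\in R_0(z)\}\subset B .
$$
For $z\in\Omega'$, we have $\gamma^{-1}z\in W$ exactly when $\gamma\in R_0(z)$. So $W$ is wandering, hence null, and $\Omega'=\Gamma W$ is null. The argument for $z^-$ is the same, with the minimum in place of the maximum.

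The last assertion follows from Proposition~\ref{prop:conical}(1).
\end{proof}

\section{The conservative part of a product}\label{sec:hopf}

In this section we prove the result from which all our ergodicity statements on pairs follow. Let $(X,\lambda)$ be a nonsingular $\Gamma$-space with $\lambda(X)=1$, and let $\xi\colon X\to M$ be an equivariant Borel map. Put
$$
\Omega:=\{(p,y)\in X\times M:\xi(p)\neq y\},\qquad m:=(\lambda\otimes\mu)|_\Omega,
$$
and
$$
Q_\epsilon(p):=\sum_{\gamma\,:\,\xi(p)\in\Sc_\epsilon(\gamma)}w(\gamma^{-1})D_\lambda(\gamma^{-1},p).
$$
Let $X_\infty$ be the set of $p$ for which $Q_\epsilon(p)=+\infty$ for some $\epsilon>0$.

\begin{theorem}\label{thm:hopf}\
\begin{enumerate}
\item Up to null sets, $\Omega_{\rm con}=\Omega\cap(X_\infty\times M)$.
\item If $\Gamma$ acts by isometries on a separable metric space $Z$, then every equivariant measurable map $\Phi\colon\Omega_{\rm con}\to Z$ agrees almost everywhere with a function of $p$ alone.
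\end{enumerate}
\end{theorem}

We will apply Proposition~\ref{prop:recurrence} to the map $(p,y)\mapsto(\xi(p),y)$.

\begin{proof}[Proof of (1)]
Let $(p,y)\in\Omega$ with $Q_\epsilon(p)=+\infty$ and $y\in M_\mu$. The elements $\gamma$ occurring in $Q_\epsilon(p)$ converge to $\xi(p)\neq y$, so along them $D_\mu(\gamma^{-1},y)$ is comparable to $w(\gamma^{-1})$. Hence $\sum_\gamma D_\lambda(\gamma^{-1},p)D_\mu(\gamma^{-1},y)=+\infty$. By Lemma~\ref{lem:nonsingular}(1) with $f=1$, almost every such point lies in $\Omega_{\rm con}$.

For the other inclusion, it suffices to show that each set
$$
B:=\{(p,y)\in\Omega_{\rm con}:\dist(\xi(p),y)\geq2\epsilon,\ Q_\epsilon(p)\leq N\}
$$
is null. Let $E_\gamma:=\{(p,y)\in B:\xi(p)\in\Sc_\epsilon(\gamma),\ \dist(y,\gamma)\geq\epsilon\}$. Then
$$
\sum_\gamma m(\gamma^{-1}E_\gamma)=\sum_\gamma\int_{E_\gamma}D_\lambda(\gamma^{-1},p)D_\mu(\gamma^{-1},y)\,dm\lesssim_\epsilon\int_BQ_\epsilon(p)\,dm\leq N .
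$$
So almost every point lies in $\gamma^{-1}E_\gamma$ for only finitely many $\gamma$.

On the other hand, for almost every $z=(p,y)\in B$, Proposition~\ref{prop:recurrence} gives $\alpha_n\to y$ with $\alpha_n^{-1}z\in B$. For large $n$ we have $\dist(\xi(p),\alpha_n)\geq\epsilon$, and also $\dist(\alpha_n^{-1}y,\alpha_n^{-1})\geq\epsilon$ by Lemma~\ref{lem:returns}(2). These two inequalities say that $\alpha_n^{-1}z\in E_{\alpha_n^{-1}}$. So $z$ lies in $\gamma^{-1}E_\gamma$ for infinitely many $\gamma$. Hence $m(B)=0$.
\end{proof}

\begin{proof}[Proof of (2)]
We may assume that $m(\Omega_{\rm con})>0$, so $\sum w(\gamma)=+\infty$ by Proposition~\ref{prop:recurrence}. Truncate the metric $\dist_Z$ at $1$, and add to $Z$ a fixed point $*$ at distance $1$ from all other points. Set $\Phi=*$ off an invariant conull Borel subset of $\Omega_{\rm con}$ on which $\Phi$ is Borel and equivariant. This makes $\Phi$ an equivariant Borel map on all of $X\times M$. Define
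$$
\rho(p,y):=\int_M\dist_Z\big(\Phi(p,y),\Phi(p,y')\big)\,d\mu(y').
$$

Fix $p$. For $V$ in a countable base of $Z$, let $E_V=\{y:\Phi(p,y)\in V\}$. If $y\in E_V$, then by equivariance
$$
\rho(\gamma^{-1}p,\gamma^{-1}y)=\int_M\dist_Z\big(\Phi(p,y),\Phi(p,\gamma y')\big)\,d\mu(y')\leq\diam V+1-\mu(\gamma^{-1}E_V).
$$
Apply Proposition~\ref{prop:conical}(2) to all the sets $E_V$. For almost every $y$ we obtain
\begin{equation}\label{eqn:rho}
\rho(\gamma_n^{-1}p,\gamma_n^{-1}y)\to0\qquad\text{whenever $\gamma_n\to y$ conically.}
\end{equation}
This is a Borel condition on $(p,y)$: it says that for each $j\geq1$, only finitely many $\gamma$ satisfy both $y\in\Sc_{1/j}(\gamma)$ and $\rho(\gamma^{-1}p,\gamma^{-1}y)>1/j$. By Fubini's theorem, \eqref{eqn:rho} holds for $m$-almost every $(p,y)$.

For $t>0$, Proposition~\ref{prop:recurrence} shows that \eqref{eqn:rho} fails at almost every point of $B=\Omega_{\rm con}\cap\{\rho>t\}$. So $B$ is null. Hence $\rho=0$ almost everywhere on $\Omega_{\rm con}$, which proves (2).
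\end{proof}

\section{Proofs of the dichotomies}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main proof}
The measure $\bar\mu$ and the function $G$ exist by Theorem~\ref{thm:weights} and Proposition~\ref{prop:G}. Since $\sum\bar w(\gamma)=\sum w(\gamma)$, both parts (a) follow from Proposition~\ref{prop:conical}. Parts (2b) and (2c) follow from Proposition~\ref{prop:recurrence} and Lemma~\ref{lem:nonsingular}(2).

Now suppose $\sum w(\gamma)=+\infty$. Let $\nu'$ be any non-zero invariant locally finite measure lying over $\mu$. By (1a) and Lemma~\ref{lem:returns}(1), $\nu'$-almost every point is sent into some $K_\epsilon$ by infinitely many elements of $\Gamma$. By Lemma~\ref{lem:nonsingular}(1) with $f=1_{K_\epsilon}$, the measure $\nu'$ is conservative. In particular $\nu$ is conservative.

Let $\Phi$ be an equivariant measurable map from $(M^{(2)},\nu)$ to a separable metric space with an isometric action. By Theorem~\ref{thm:hopf}(2) with $(X,\lambda)=(M,\bar\mu)$, it is essentially a function of the first coordinate. Exchanging $\mu$ and $\bar\mu$, it is essentially a function of the second. The diagonal is null, so $\Phi$ is essentially constant. This proves (1b).

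For (1c) it suffices to show that $\nu'\ll\nu$, since $d\nu'/d\nu$ is then invariant and hence constant. As $\nu'$ lies over $\mu$, it has a disintegration $\nu'=\int\nu_y\otimes\mathcal D_y\,d\mu(y)$, where $\nu_y$ is a locally finite measure on $M\sm\{y\}$. By invariance and uniqueness of disintegration, for almost every $y$
\begin{equation}\label{eqn:disintegration}
\nu_y(A)=D_\mu(\gamma^{-1},y)\,\nu_{\gamma^{-1}y}(\gamma^{-1}A)\qquad\text{for all $\gamma$ and all Borel $A$.}
\end{equation}
Fix $\epsilon\leq\epsilon_0$ and $N\geq1$, and let $\epsilon'$ be as in Corollary~\ref{cor:covering}. The function $\varphi(y)=\nu_y(M\sm B_{\epsilon'/2}(y))$ is finite almost everywhere. Let
$$
B:=\{(x,y)\in K_{2\epsilon}:\varphi(y)\leq N\}\quad\text{and}\quad B^y:=\{x:(x,y)\in B\}.
$$
Countably many such sets $B$ cover $M^{(2)}$ up to a $\nu'$-null set. So it suffices to show that $\nu_y|_{B^y}\ll\bar\mu$ for almost every $y$. Let
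$$
I_y:=\{\gamma:\dist(y,\gamma)\geq\epsilon,\ \dist(\gamma^{-1}y,\gamma^{-1})<\epsilon'/2,\ \varphi(\gamma^{-1}y)\leq N\}.
$$
Apply Proposition~\ref{prop:recurrence} to $\nu'$, $B$ and the endpoint $x$, and use Lemma~\ref{lem:returns}. For almost every $y$, we find that $\nu_y$-almost every $x\in B^y$ lies in $\Sc_\epsilon(\gamma)$ for infinitely many $\gamma\in I_y$. For $\gamma\in I_y$, Equation~\eqref{eqn:disintegration} gives
$$
\nu_y(\Sc_{\epsilon'}(\gamma))\leq D_\mu(\gamma^{-1},y)\varphi(\gamma^{-1}y)\lesssim_\epsilon Nw(\gamma^{-1})\asymp_\epsilon N\bar\mu(\Sc_\epsilon(\gamma)).
$$
By Corollary~\ref{cor:covering}(1), $\nu_y(B^y\cap U)\lesssim_\epsilon N\bar\mu(U)$ for every open $U$. Hence $\nu_y|_{B^y}\ll\bar\mu$. \qed

\subsection{Proof of Theorem~\ref{thm:pairs}}\label{sec:pairs proof}
Apply Theorem~\ref{thm:hopf} with $X=M$ and $\xi$ the identity. If $\lambda(X_\infty)=0$, the action is dissipative, and it is not ergodic by Lemma~\ref{lem:nonsingular}(2).

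(1) Suppose $\lambda$ is ergodic and $\lambda(X_\infty)>0$. Then the conservative part is not null, so $\sum w(\gamma)=+\infty$ and $\mu$ has no atoms. By Theorem~\ref{thm:hopf}, each invariant subset of the conservative part has the form $A\times M$ up to null sets. The set $A$ is essentially invariant, hence null or conull. So the action is conservative and ergodic.

(2) If $\sum\sqrt{\bar w(\gamma)v(\gamma)}=+\infty$, then Proposition~\ref{prop:rigidity}, applied to $\bar\mu$ and $\lambda$, gives $v\asymp\bar w$. So $\lambda$ is dual to $\mu$ and $\sum w(\gamma)=+\infty$. Conversely, these two conditions clearly make the series diverge, and by Theorem~\ref{thm:main} they make the action conservative and ergodic.

If the series converges, then by \eqref{eqn:on shadow} for $\lambda$ and subadditivity of the square root,
$$
\int_M\sqrt{Q_\epsilon}\,d\lambda\lesssim_\epsilon\sum_\gamma\sqrt{\frac{\bar w(\gamma)}{v(\gamma)}}\,\lambda(\Sc_\epsilon(\gamma))\lesssim_\epsilon\sum_\gamma\sqrt{\bar w(\gamma)v(\gamma)}<+\infty .
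$$
So $\lambda(X_\infty)=0$. \qed

\subsection{Proof of Theorem~\ref{thm:coefficients}}\label{sec:coefficients proof}
By Lemma~\ref{lem:nonsingular}(2), the action is not both dissipative and ergodic. When $m$ is invariant, write $Qf(p)=\sum_\gamma w(\gamma)f(\gamma^{-1}p)$. If $\sum w(\gamma)<+\infty$, the action is dissipative by Proposition~\ref{prop:recurrence}, and $Qf$ is integrable. So assume $\sum w(\gamma)=+\infty$.

Let $E$ be an invariant subset of the conservative part. Apply Theorem~\ref{thm:hopf} to $X\times M$, with a probability measure in the class of $m\otimes\bar\mu$ and $\xi(p,x)=x$. It shows that $1_E(p,x,y)$ is essentially independent of $y$. Exchanging $\mu$ and $\bar\mu$, it is essentially independent of $x$. So it is an essentially invariant function of $p$, and $E$ is null or conull. This proves the first assertion.

Now let $m$ be invariant, and suppose the action is conservative. Apply Proposition~\ref{prop:recurrence} to the sets $\{f>t\}\times M^{(2)}$ with $t>0$. For almost every $(p,y)$ we get $\epsilon>0$ with
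$$
\sum_{\gamma\,:\,y\in\Sc_\epsilon(\gamma)}f(\gamma^{-1}p)=+\infty .
$$
For fixed $p$ and $\epsilon$, the $\mu$-integral of this sum is $\lesssim_\epsilon Qf(p)$. So $Qf=+\infty$ almost everywhere.

Suppose the action is dissipative, and let $A\subset X$ have finite measure. By Lemma~\ref{lem:nonsingular}(1), almost every point is sent into each set $A\times K_\epsilon$ by only finitely many elements of $\Gamma$. By Lemma~\ref{lem:returns}(1) and Fubini's theorem, almost every point of $A$ is transient for $\bar\mu$ in the sense of Lemma~\ref{lem:last exit}. Let $A_N$ be the sets which that lemma provides for $\bar\mu$. By invariance of $m$,
$$
\int_{A_N}Qf\,dm=\int_Xf(p)\sum_\gamma\bar w(\gamma)1_{A_N}(\gamma^{-1}p)\,dm(p)<+\infty .
$$
So $Qf$ is finite almost everywhere on $A$, and hence on $X$. \qed

\part{Examples}

\section{Cocycles on free products}\label{sec:free products}

In this section we set up the framework for both examples. Let $\Gamma=P_1*\dots*P_k$, where $k\geq2$ and the $P_i$ are infinite and finitely generated. A \emph{letter} is a non-trivial element of some $P_i$. A word is \emph{reduced} if consecutive letters lie in different factors. Let $P_i\cup\{\infty_i\}$ be the one-point compactification of $P_i$.

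We use the standard description of the Bowditch boundary $M$ of $\Gamma$ relative to the factors, on which $\Gamma$ acts as a geometrically finite convergence group with limit set $M$ \cite{Bow}. It consists of the infinite reduced words and the words $u\infty_i$, where $u\in\Gamma$ does not end with a letter of $P_i$. The action is by concatenation and reduction, with $P_i$ fixing $\infty_i$. In $\Mb$, a basic neighborhood of an infinite word consists of all words with the same first $n$ letters. A basic neighborhood of $u\infty_i$ consists of all words beginning with $up$, where $p$ ranges over a neighborhood of $\infty_i$ in $P_i\cup\{\infty_i\}$ not containing $\id$.

Let $O_0=\{\id\}$, and for $i\geq1$ let $O_i\subset\Mb$ be the set of words whose first symbol lies in $P_i\cup\{\infty_i\}$. These sets are open and closed, and they partition $\Mb$.

\begin{lemma}\label{lem:cancellation}
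For each $\epsilon>0$ there is a finite set $F\subset\Gamma$ such that: if $\alpha,\beta\in\Gamma$ and $\dist(\alpha^{-1},\beta)\geq\epsilon$, then for some $f\in F$ the concatenation of the reduced words $\alpha f$ and $f^{-1}\beta$ is reduced.
\end{lemma}

\begin{proof}
Given $x\neq y$ in $\Mb$, there is $f\in\Gamma$ such that $f^{-1}x$ and $f^{-1}y$ lie in different sets $O_i$. Indeed, let $u$ be the longest common initial word. Either $f=u$ works, or $u^{-1}x$ and $u^{-1}y$ begin with distinct symbols of the same $P_i\cup\{\infty_i\}$. In that case one of the two symbols is a letter $p$, and $f=up$ works. For fixed $f$ the condition is open in $(x,y)$. By compactness, finitely many $f$ suffice for all pairs with $\dist(x,y)\geq\epsilon$. Apply this to $(\alpha^{-1},\beta)$.
\end{proof}

Call a proper function $h\colon P_i\to[0,\infty)$ \emph{admissible} if it vanishes exactly at $\id$ and, for each $g\in P_i$,
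$$
\lim_{p\to\infty}\big(h(gp)-h(p)\big)=0\quad\text{and}\quad\sup_{p\in P_i}\abs{h(pg)-h(p)}<+\infty .
$$

\begin{lemma}\label{lem:additive}
Suppose $h$ is admissible on each $P_i$, and extend it to reduced words by $h(p_1\cdots p_n)=\sum_j h(p_j)$. Then
\begin{equation}\label{eqn:sigma}
\sigma(\gamma,x):=\lim_{\beta\in\Gamma,\ \beta\to x}\big(h(\gamma\beta)-h(\beta)\big)
\end{equation}
defines a continuous expanding cocycle with magnitude $h$.
\end{lemma}

\begin{proof}
For $g\in P_i$ we have $h(g\beta)-h(\beta)=h(gp)-h(p)$, where $p$ is the first letter of $\beta$ if $\beta\in O_i$, and $p=\id$ otherwise. This function of $\beta$ extends continuously to $\Mb$, with value $0$ at $\infty_i$. By telescoping, $h(\gamma\beta)-h(\beta)$ extends continuously for every $\gamma$, and the cocycle identity passes to the limit.

Telescoping also shows that $h(f\gamma)-h(\gamma)$ and $h(\gamma f)-h(\gamma)$ are bounded for fixed $f$. By Lemma~\ref{lem:cancellation}, $h(\alpha\beta)-h(\alpha)-h(\beta)$ is bounded on $\{\dist(\alpha^{-1},\beta)\geq\epsilon\}$. Letting $\beta\to x$ gives the estimate in the definition of a magnitude.

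Finally, $h$ is proper on $\Gamma$. If $\gamma_n$ are distinct loxodromic elements whose pairs of fixed points stay in a compact subset of $M^{(2)}$, then $\dist(\gamma_n^{-1},\gamma_n^-)\to0$ (see the proof of \cite[Prop.\,3.2]{BCZZ}). So $\dist(\gamma_n^+,\gamma_n^{-1})$ is bounded below and $\sigma(\gamma_n,\gamma_n^+)\to+\infty$.
\end{proof}

\section{An expanding cocycle in no GPS system}\label{sec:no GPS}

In this section we prove Theorem~\ref{thm:no GPS}. Continuity of $\sigma$ requires $h$ to vary slowly under left multiplication, while a dual coarse-cocycle would impose a similar condition on the right. We separate the two conditions in a non-abelian parabolic subgroup.

Let $P$ be the integer Heisenberg group, with standard generators $a,b$, central element $c=[a,b]$ and word length $\abs{\cdot}$ with respect to $a,b$.

\begin{lemma}\label{lem:heisenberg}
There is an admissible function $h$ on $P$ with $h(p)\geq\sqrt{\abs p}$ such that, for every integer $m\geq1$, both $m$ and $-m$ are limit values of $h(pa^m)-h(p)$ as $p\to\infty$.
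\end{lemma}

\begin{proof}
Choose positive integers $n_k$ growing so fast that $\abs{c^i}>k^2+2k$ whenever $\abs i\geq n_k$, and that the finite sets
$$
E_k:=\{gb^{n_k}g':\abs g\leq k^2,\ \abs{g'}\leq k\}
$$
are pairwise disjoint and avoid $\id$. Define
$$
\rho_k(p):=\min\left\{\tfrac1k\abs g+\abs{g'}:p=gb^{n_k}g'\right\},\qquad u_k:=\max\{0,k-\rho_k\}.
$$
Then $u_k$ vanishes off $E_k$, and
$$
\abs{u_k(gp)-u_k(p)}\leq\tfrac1k\abs g,\qquad\abs{u_k(pg)-u_k(p)}\leq\abs g .
$$
Since each $E_k$ is finite, it follows that $h(p):=\sqrt{\abs p}+\sup_ku_k(p)$ is admissible.

We claim that $\rho_k(b^{n_k}a^m)=\abs m$ when $\abs m\leq k$. The upper bound is clear. Suppose $b^{n_k}a^m=gb^{n_k}g'$ with $\frac1k\abs g+\abs{g'}<\abs m$. Since $\abs{g'}<\abs m$, the exponent sum $j$ of $a$ in $g$ is not zero. But
$$
c^{\pm jn_k}=g^{-1}b^{-n_k}gb^{n_k}=g^{-1}a^m(g')^{-1}
$$
has length at most $k^2+2k$. This contradicts the choice of $n_k$.

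So for $m\geq1$, the difference $h(pa^m)-h(p)$ tends to $-m$ along $p=b^{n_k}$, and to $m$ along $p=b^{n_k}a^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no GPS}]
Let $\Gamma=P_1*P_2$, where both factors are copies of $P$ with the function $h$ of Lemma~\ref{lem:heisenberg}. Let $\sigma$ be the cocycle of Lemma~\ref{lem:additive}. Since $P$ has polynomial growth, $A(s)=\sum_{p\in P\sm\{\id\}}e^{-sh(p)}$ is finite for $s>0$. It is continuous and strictly decreasing from $+\infty$ to $0$. The Poincar\'e series of $\sigma$ is $1+2\sum_{n\geq1}A(s)^n$. So its critical exponent is the solution of $A(s)=1$, and it diverges there.

Suppose $(\sigma,\bar\sigma,G)$ is a coarse GPS system. (The order of the two cocycles is immaterial, since we may exchange the variables of $G$.) Let $x=\infty_2$ and $p\in P_1\sm\{\id\}$. The pairs $(x,px)$ and $(p^{-1}x,x)$ each have one point in $O_1$ and one in $O_2$, so they lie in a fixed compact subset of $M^{(2)}$. Also $\sigma(p^{-1},px)=-\sigma(p,x)=-h(p)$. So \eqref{eqn:GPS} shows that $\bar\sigma(p^{-1},x)-h(p)$ is bounded on $P_1$. By the coarse cocycle identity, there is $C$ such that
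$$
\abs{\bar\sigma(a^{-m},p^{-1}x)-\big(h(pa^m)-h(p)\big)}\leq C
$$
for all $p\in P_1$ and $m\geq1$, where $a\in P_1$. As $p\to\infty$ we have $p^{-1}x\to\infty_1$. By Lemma~\ref{lem:heisenberg} and the coarse continuity of $\bar\sigma$, the number $\bar\sigma(a^{-m},\infty_1)$ lies within $C+\kappa$ of both $m$ and $-m$. This is absurd for $m>C+\kappa$.
\end{proof}

\section{Slowly growing distortion}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. We start from a subgroup whose Poincar\'e series diverges very slowly, and make the series converge by a correction which the cocycle does not detect on the limit set of that subgroup. The mechanism is similar to that of Hofbauer's potentials \cite{Hof} and of the convergent groups of Dal'bo--Otal--Peign\'e \cite{DOP}.

\subsection{The function $h$}
Choose $0=t_0<1\leq t_1<t_2<\cdots$, with gaps increasing to infinity, such that $\phi\geq j$ on $[t_j,\infty)$. Let $\psi$ be the piecewise linear function with $\psi(t_j)=j$. It is increasing, concave, unbounded and $1$-Lipschitz, its slope tends to $0$, and $\psi\leq\phi+1$.

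Choose increasing positive integers $R_n$ with $\psi(\log R_n)\geq2\log n$. Put $r_j=2^{-1/R_j}$ and $q_j=j^{-1/2}-(j+1)^{-1/2}$, and define a probability measure on $\Zb\sm\{0\}$ by
$$
\pi(k):=\frac12\sum_{j\geq1}q_j(1-r_j)r_j^{\abs k-1}.
$$
It is symmetric and decreasing in $\abs k$, so $\pi(k)\leq1/(2\abs k)$. Also
\begin{equation}\label{eqn:tail}
\pi(\{\abs k\geq R_n\})\geq\frac12\sum_{j\geq n}q_j=\frac1{2\sqrt n}.
\end{equation}
The sequence $\{\pi(k)\}_{k\geq1}$ is log-convex, so $\pi(k+1)/\pi(k)$ increases to a limit. This limit is at least every $r_j$, so it equals $1$. Hence $\ell:=-\log\pi$, with $\ell(0):=0$, is admissible on $\Zb$.

Let $\Gamma=P_1*P_2*P_3$ with each $P_i\cong\Zb$, and let $H=P_1*P_2$. Define $h_0$ on $H$ as in Lemma~\ref{lem:additive}, using $\ell$ on both factors. For each $n\geq1$, the sum of $e^{-h_0}$ over the words of $H$ with $n$ letters is $2$. If such a word $u$ has a letter of absolute value at least $R_n$, then $\psi(h_0(u))\geq2\log n$. So \eqref{eqn:tail} gives
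$$
A:=\sum_{u\in H\sm\{\id\}}e^{-h_0(u)-\psi(h_0(u))}\leq2\sum_{n\geq1}\left(\frac1{n^2}+\Big(1-\frac1{2\sqrt n}\Big)^n\right)<+\infty .
$$
Fix $L>0$ with $Ae^{-L}<1$, and extend $h_0$ additively to $\Gamma$ using $\ell+L$ on $P_3\sm\{\id\}$. A \emph{block} of $\gamma\in\Gamma$ is a maximal subword with letters in $P_1\cup P_2$. Define
$$
h(\gamma):=h_0(\gamma)+\sum_{u\text{ block of }\gamma}\psi(h_0(u)).
$$
This function is proper and symmetric. Since $\Gamma=H*P_3$ and $Ae^{-L}<1$, we have $\sum_\gamma e^{-h(\gamma)}<+\infty$.

\subsection{The cocycle}
For $g\in P_3$ we have $h(g\beta)-h(\beta)=h_0(g\beta)-h_0(\beta)$. For $g\in H$ there is an extra term $\psi(h_0(gu))-\psi(h_0(u))$, where $u$ is the longest initial word of $\beta$ lying in $H$. Near a point of $M$ outside the closure of $H$, the word $u$ is constant. As $\beta$ tends to a point of $M$ in the closure of $H$, we have $h_0(u)\to+\infty$ while $h_0(gu)-h_0(u)$ stays bounded, so the extra term tends to $0$. Thus the limits \eqref{eqn:sigma} exist for $h$ and define a continuous cocycle $\sigma$.

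In particular $h(f\gamma)-h(\gamma)$ is bounded for fixed $f$, and by symmetry so is $h(\gamma f)-h(\gamma)$. If the concatenation of $\alpha$ and $\beta$ is reduced, at most two blocks merge. Since $\psi$ is increasing and subadditive, this gives
$$
0\leq h(\alpha)+h(\beta)-h(\alpha\beta)\leq\psi(h(\alpha)).
$$
By Lemma~\ref{lem:cancellation}, for each $\epsilon$ there is $C$ with
$$
\abs{\sigma(\gamma,x)-h(\gamma)}\leq C+\psi(h(\gamma))\qquad\text{whenever }\dist(x,\gamma^{-1})>\epsilon .
$$
This proves part (1). Since $t-\psi(t)\to+\infty$, it also shows that $\sigma$ is proper, as in the proof of Lemma~\ref{lem:additive}.

\subsection{The measure}
Let $Y\subset M$ be the set of infinite words with letters in $P_1\cup P_2$. Let $\mu_0$ be the probability measure on $Y$ which gives mass $\frac12e^{-h_0(u)}$ to the words beginning with $u\in H\sm\{\id\}$. For $g\in H$ and $y\in Y$ the extra term above vanishes in the limit, so $D_{\mu_0}(g,y)=e^{-\sigma(g,y)}$. By Lemma~\ref{lem:additive}, $\mu_0$ has bounded distortion for the action of $H$ on its Bowditch boundary, with weight $e^{-h_0}$. This weight is symmetric and not summable. By Proposition~\ref{prop:conical} and Theorem~\ref{thm:main}, $H$ acts ergodically on $(Y,\mu_0)$ and conservatively on $(Y\times Y,\mu_0\otimes\mu_0)$.

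Let $T$ consist of $\id$ and the elements of $\Gamma$ ending with a letter of $P_3$. It is a transversal for $\Gamma/H$, and the sets $tY$, $t\in T$, are pairwise disjoint. Let $\mu$ be the probability measure proportional to
$$
\sum_{t\in T}e^{-h(t)}\,t_*\mu_0 .
$$
It is quasi-invariant, and it is ergodic because $\mu_0$ is $H$-ergodic. For $t\in T$ and $y\in Y$ we have $\sigma(t,y)=h(t)$. So $D_\mu(\gamma,\cdot)=e^{-\sigma(\gamma,\cdot)}$ on $Y$ for $\gamma\in T\cup H$. By the cocycle identity, this holds on $\Gamma Y$ for all $\gamma\in\Gamma$.

Every infinite word $y$ is conical: if $\gamma_n$ consists of its first $n$ letters, then $\gamma_n^{-1}y$ and $\gamma_n^{-1}$ lie in different sets $O_i$. So $\mu(\con)=1$, which proves part (2).

Finally, a $\Gamma$-wandering subset of $Y\times Y$ is $H$-wandering, hence null. So the action on $(M^{(2)},\mu\otimes\mu)$ is not dissipative. If $p$ is a letter of $P_3$, then $Y\times pY$ has positive measure. It meets its translate by $\gamma$ only when $\gamma\in H\cap pHp^{-1}=\{\id\}$, so it is wandering and the action is not conservative. This proves part (3). \qed

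\end{document}
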